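\documentclass[twocolumn,aps,pra,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Note: A lower bound on the Stokes-Einstein coefficient of molecular liquids, with application to the TIP4P/Ice water model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that, within Zwanzig's vibrational model, the Stokes-Einstein coefficient of a disordered liquid of rigid molecules is bounded from below by an explicit function of static quantities. No Debye spectrum is assumed. For water-like structure and bonding the bound is $0.140$, above the Debye lower limit $0.132$, while the Debye upper limit $0.181$ is shown not to be a bound. Published TIP4P/Ice data, once corrected for system size, all lie above $0.140$, and the coldest of them cross $0.181$.
\end{abstract}


\maketitle

A large sphere suspended in a fluid diffuses at a rate set by its radius, the temperature $T$, and the shear viscosity $\eta$. This is the Stokes-Einstein (SE) relation. For self-diffusion in a dense pure liquid the radius gives way to the mean spacing $\Delta=\rho^{-1/3}$, where $\rho$ is the number density. The self-diffusion coefficient $D$ then satisfies
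\begin{equation}\label{SE}
\frac{D\eta\Delta}{k_{\rm B}T}=\alpha_{\rm SE},
\end{equation}
with $\alpha_{\rm SE}$ close to $0.15$ in many liquids. This form is known as the SE relation without a hydrodynamic diameter~\cite{Costigliola}.

The standard explanation is Zwanzig's~\cite{Zwanzig}; a recent account is Ref.~\cite{Review}, and another derivation is given in Ref.~\cite{Balucani}. The liquid vibrates in a ``cell'' around a minimum of the potential energy and loses memory of it after a mean time $\tau$. This time is identified with the Maxwell time $\eta/m\rho c_t^2$, where $m$ is the particle mass and $c_t$ is the instantaneous transverse sound velocity. When $\tau$ is long compared with the vibrational periods, one obtains [Eq.~(16) of Ref.~\cite{Review}]
\begin{equation}\label{model}
\alpha_{\rm SE}=\frac{c_t^2}{\Delta^2}\left\langle\omega^{-2}\right\rangle ,
\end{equation}
where the average runs over the normal modes. Their frequencies are unknown, and a model spectrum is used in their place. A single Einstein frequency $\Omega_{\rm E}$ gives $\alpha_{\rm E}=c_t^2/\Delta^2\Omega_{\rm E}^2$. By convexity this is a true lower bound, but it is only about $0.1$ even for steep potentials. Acoustic waves cut off at $k_{\rm D}=(6\pi^2\rho)^{1/3}$ give the Debye estimate
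\begin{equation}\label{Debye}
\alpha_{\rm SE}\simeq\frac{2}{(6\pi^2)^{2/3}}\left(1+\frac{c_t^2}{2c_l^2}\right),
\end{equation}
where $c_l$ is the longitudinal sound velocity. Equation~(\ref{Debye}) spans the window $0.132$--$0.181$.

Relation~(\ref{SE}) has been confirmed for many simple fluids~\cite{Costigliola,Review} and for several molecular ones~\cite{Ohtori}. Khrapak and Khrapak~\cite{Note} tested it on the TIP4P/Ice water data of Baran {\it et al.}~\cite{Baran}. They found $\alpha_{\rm SE}\simeq0.15\pm0.02$, with one cold state point outside the Debye window. That window, however, was derived for atoms whose normal modes are plane waves. Water molecules rotate and their arrangement is disordered, so neither end of the window is guaranteed. This Note settles both ends within Zwanzig's model.

Equation~(\ref{model}) must first be extended to $N$ rigid molecules in a periodic box. A cell now has $6N$ modes. Its mass-weighted Hessian has a translational block $H$, a rotational block $C$, and a coupling block $B$. The Hessian is positive apart from the three uniform translations, which are omitted from all inverses and mode sums. Let $p_\nu$ be the translational share of the norm of mode $\nu$. Integrating the damped center-of-mass velocity autocorrelation function gives
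\begin{equation}\label{Dmol}
D=\frac{k_{\rm B}T}{3Nm}\sum_\nu\frac{p_\nu\tau}{1+\omega_\nu^2\tau^2}.
\end{equation}
For $\omega_\nu\tau\gg1$ this is Eq.~(\ref{model}) with $\langle\omega^{-2}\rangle=\sum_\nu p_\nu/3N\omega_\nu^2$. The sum $\sum_\nu p_\nu/\omega_\nu^2$ is the trace of the translational block of the inverse Hessian. Block inversion yields
\begin{equation}\label{Schur}
\left\langle\omega^{-2}\right\rangle=\frac{\Tr\,(H-BC^{-1}B^{\rm T})^{-1}}{3N}\ge\frac{\Tr H^{-1}}{3N},
\end{equation}
because $BC^{-1}B^{\rm T}$ is non-negative. The moments of inertia cancel from this product. Thus $\alpha_{\rm SE}$ does not depend on them, and coupling to rotation can only increase it. It remains to bound $\Tr H^{-1}$.

Three static properties of the cells will be needed. Let ${\bf r}_j$ be the equilibrium centers of mass, and let $|{\bf k},{\bf e}\rangle$ be the displacement pattern ${\bf e}\,e^{i{\bf k}\cdot{\bf r}_j}/\sqrt N$, with ${\bf k}\ne0$ a wave vector of the box and ${\bf e}\perp{\bf k}$ a unit vector. Define
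\begin{gather}
S(q)=\frac1N\Big|\sum_je^{i{\bf q}\cdot{\bf r}_j}\Big|^2,\qquad\Omega_{\rm E}^2=\frac{\Tr H}{3N},\nonumber\\
\omega_t^2(k)=\langle{\bf k},{\bf e}|H|{\bf k},{\bf e}\rangle ,\label{static}
\end{gather}
all averaged over the isotropic ensemble of cells. The velocity $c_t$ is the limit of $\omega_t(k)/k$ as $k\to0$. The plane waves are not assumed to be eigenvectors of $H$. From here on, wave numbers are measured in units of $k_{\rm D}$ and frequencies in units of $c_tk_{\rm D}$.

The structure enters through one function,
\begin{equation}\label{delta}
\delta(x)=\frac{7x^3}{20}\left\langle S(|{\bf k}-{\bf k}'|)\,(1+\cos^2\theta)\right\rangle_x .
\end{equation}
Here $0<x\le1$, the vectors ${\bf k}$ and ${\bf k}'$ are drawn independently with probability density proportional to $(x^2-k^2)_+$, $\theta$ is the angle between them, and $y_+=\max(y,0)$.

The main result is as follows. {\it Suppose that $\omega_t(k)\le k$ for $k\le1$, and that $\Omega_{\rm E}^2\le W$ for some $W\ge3/7$. Then, for any interactions and any disorder, the coefficient (\ref{model}) obeys, as $N\to\infty$,}
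\begin{multline}\label{main}
\alpha_{\rm SE}\ge\frac{1}{3(6\pi^2)^{2/3}}\bigg[\frac{96}{35}\int_0^1\frac{dx}{1+\delta(x)}\\
+\frac{93}{49}\,n_1+(3-n_1)\,\Phi(\lambda_1)\bigg],
\end{multline}
{\it where}
\begin{gather}
n_1=\frac{7/5}{1+\delta(1)},\qquad\lambda_1=\frac{3W-3n_1/7}{3-n_1},\nonumber\\
\Phi(u)=\begin{cases}3-3u+u^2,&u\le1,\\1/u,&u\ge1.\end{cases}\label{defs}
\end{gather}
{\it Any upper estimate of $\delta(x)$ may be used in its place.}

The proof compares $H$ with a positive matrix made of plane waves. Averaging over plane waves is the method of Berezin, Li and Yau, and Kr\"oger for the Laplacian~\cite{Berezin,LiYau,Kroger}, which Harrell and Stubbe carried over to graphs~\cite{Harrell}. Integrating the resulting bounds over the spectral parameter follows Aizenman and Lieb~\cite{Aizenman}. On a disordered set of points, however, the plane waves overlap. The step added here is to measure the overlap by a Hilbert-Schmidt norm, which is a pair quantity and is therefore given exactly by $S(q)$.

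Write $\tr$ for $N^{-1}\Tr$ averaged over cells. For any Hermitian $A$ and any $X\ge0$ we have $\Tr(A_+-X)^2\ge0$ and $\Tr XA_+\ge\Tr XA$, where $A_+$ is the positive part of $A$. Taking $A=z-H$ gives
\begin{equation}\label{trace}
\tr\,(z-H)_+^2\ge2\tr X(z-H)-\tr X^2 .
\end{equation}
The trial matrix $X$ is built from
\begin{equation}\label{Q}
Q_x=\frac{7/4}{1+\delta(x)}\sum_{{\bf k},{\bf e}}\left(1-\frac{k^2}{x^2}\right)_+|{\bf k},{\bf e}\rangle\langle{\bf k},{\bf e}|\ \ge0,
\end{equation}
with two orthogonal polarizations for each ${\bf k}$. As $N\to\infty$, the sum $N^{-1}\sum_{\bf k}$ becomes $(3/4\pi)\int d^3k$. Applied to $(1-k^2/x^2)_+$ and to its square, it gives $2x^3/5$ and $8x^3/35$, respectively. Also, $\langle k^2\rangle_x=3x^2/7$ and $\langle k^4\rangle_x=5x^4/21$. The definition of $\omega_t$ and the condition $\omega_t\le k$ then give
\begin{equation}\label{trQ}
\tr Q_x=n_x\equiv\frac{7x^3/5}{1+\delta(x)},\qquad\tr Q_xH\le\frac{3x^2}{7}\,n_x .
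\end{equation}

The second moment of $Q_x$ involves the squared overlaps $|\langle{\bf k},{\bf e}|{\bf k}',{\bf e}'\rangle|^2$. Their sum over polarizations is $2$ for ${\bf k}={\bf k}'$. For ${\bf k}\ne{\bf k}'$ its mean is $(1+\cos^2\theta)S(|{\bf k}-{\bf k}'|)/N$. Hence
\begin{align}
\tr Q_x^2&=\frac{49/16}{[1+\delta(x)]^2}\left[\frac{16x^3}{35}+\frac{4x^6}{25}\left\langle S\,(1+\cos^2\theta)\right\rangle_x\right]\nonumber\\
&\le n_x .\label{trQ2}
\end{align}
The last step is an equality when $\delta$ is given by Eq.~(\ref{delta}), and an inequality when $\delta$ is an upper estimate.

For $z\le1$, choose $x=\sqrt z$ and $X=(4z/7)Q_x$. Equations~(\ref{trace}), (\ref{trQ}), and (\ref{trQ2}) give
\begin{equation}\label{low}
\tr\,(z-H)_+^2\ge n_x\left(\frac{4z}{7}\right)^2=\frac{16}{35}\,\frac{z^{7/2}}{1+\delta(\sqrt z)} .
\end{equation}
At $\delta=0$ the right-hand side is exactly the contribution of the two transverse Debye branches.

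For $z\ge1$, choose $X=\beta Q_1+\gamma I$, where $I$ is the identity, $\gamma=(z-\lambda_1)_+$, and $\beta+\gamma=z-3/7$. The condition $W\ge3/7$ implies $\lambda_1\ge3/7$, so that $\beta\ge0$ and $X\ge0$. We have $\tr I=3$ and $\tr H\le3W$. By the definition of $\lambda_1$,
\begin{equation}
3(z-W)=n_1(z-3/7)+(3-n_1)(z-\lambda_1).
\end{equation}
It follows that
\begin{align}
\tr X(z-H)&\ge\beta n_1(z-3/7)+3\gamma(z-W)\nonumber\\
&=n_1(\beta+\gamma)^2+(3-n_1)\gamma^2,\\
\tr X^2&\le\beta^2n_1+2\beta\gamma n_1+3\gamma^2\nonumber\\
&=n_1(\beta+\gamma)^2+(3-n_1)\gamma^2 .
\end{align}
Equation~(\ref{trace}) therefore gives
\begin{equation}\label{high}
\tr\,(z-H)_+^2\ge n_1\left(z-\tfrac37\right)^2+(3-n_1)(z-\lambda_1)_+^2 .
\end{equation}

The three zero modes contribute $3z^2/N$ to the left-hand sides of Eqs.~(\ref{low}) and (\ref{high}), which vanishes in the limit. To every other eigenvalue $\lambda$ we apply the identity
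\begin{equation}\label{inverse}
\frac1\lambda=3\int_0^\infty(z-\lambda)_+^2\,\frac{dz}{z^4}.
\end{equation}
The integrand is non-negative, so Fatou's lemma allows the limiting inequalities to be integrated. With $z=x^2$, Eq.~(\ref{low}) produces the first term in the brackets of Eq.~(\ref{main}). Equation~(\ref{high}) produces the other two, because $3\int_1^\infty(z-u)_+^2z^{-4}dz=\Phi(u)$ and $\Phi(3/7)=93/49$. Finally, Eqs.~(\ref{model}) and (\ref{Schur}) give $\alpha_{\rm SE}\ge\tr H^{-1}/3(k_{\rm D}\Delta)^2$, with $k_{\rm D}\Delta=(6\pi^2)^{1/3}$. This proves Eq.~(\ref{main}).

Both conditions of the result hold for any network of stable bonds. Let bond $b$ have the vector ${\bf r}_b=r_b{\bf n}_b$ and a symmetric $3\times3$ stiffness matrix $\kappa_b\ge0$ at fixed molecular orientations. The bonds may be unequal and non-central. In ordinary units,
\begin{equation}\label{bonds}
\langle{\bf k},{\bf e}|H|{\bf k},{\bf e}\rangle=\frac{2}{Nm}\sum_b({\bf e}\cdot\kappa_b{\bf e})\,(1-\cos{\bf k}\cdot{\bf r}_b).
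\end{equation}
Since $1-\cos y\le y^2/2$, the condition $\omega_t\le c_tk$ follows at once. Averaging over directions gives
\begin{align}
c_t^2&=\frac{1}{15Nm}\sum_br_b^2\,(2\Tr\kappa_b-{\bf n}_b\cdot\kappa_b{\bf n}_b),\nonumber\\
\Omega_{\rm E}^2&=\frac{2}{3Nm}\sum_b\Tr\kappa_b .
\end{align}
Because ${\bf n}_b\cdot\kappa_b{\bf n}_b\le\Tr\kappa_b$, we obtain $c_t^2\ge\Omega_{\rm E}^2R^2/10$, where $R^2$ is the mean of $r_b^2$ with weights $\Tr\kappa_b$. This is the inequality form of a familiar estimate for steep potentials~\cite{Review}. Any $W\ge\max[10/(k_{\rm D}R)^2,\,3/7]$ is thus admissible. In water the nearest neighbors lie near $2.8$~\AA, and $\Delta\le3.141$~\AA\ at all state points of Ref.~\cite{Baran}. A network with $R\ge2.7$~\AA\ therefore admits $W=0.9$.

Only a rough upper envelope of the structure factor is required. Suppose that $S(q)\le s_0+s_4q^4$ for $q\le2$, again in units of $k_{\rm D}$. The necessary averages are $\langle1+\cos^2\theta\rangle_x=4/3$ and
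\begin{equation}
\left\langle|{\bf k}-{\bf k}'|^4(1+\cos^2\theta)\right\rangle_x=\frac83\langle k^4\rangle_x+\frac{24}{5}\langle k^2\rangle_x^2 ,
\end{equation}
so that
\begin{equation}\label{envelope}
\delta(x)\le\frac{7}{15}\,s_0x^3+\frac{836}{1575}\,s_4x^7 .
\end{equation}
For water we take $s_0=0.1$ and $s_4=0.3$. At ambient density, $k_{\rm D}\simeq1.25$~\AA$^{-1}$, and this envelope allows $S=0.4$ at $1.25$~\AA$^{-1}$ and $S\simeq2$ at $2$~\AA$^{-1}$. For comparison, the measured oxygen-oxygen structure factor is about $0.06$ at small $q$, and its first maximum, near $2$~\AA$^{-1}$, is not far above unity~\cite{Skinner}.

With these values Eq.~(\ref{envelope}) gives $\delta(1)\le0.206$ and $\int_0^1\delta\,dx\le0.0316$. By convexity, the integral in Eq.~(\ref{main}) is at least $1/1.0316$. For $W=0.9$ we have $n_1\simeq1.161$ and $\lambda_1\simeq1.198$, and therefore
\begin{equation}\label{water}
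\alpha_{\rm SE}\ge\frac{2.658+2.203+1.535}{45.58}>0.140 .
\end{equation}
This exceeds the Debye lower limit $0.132$. It is also nearly twice the Einstein bound, which is $0.073$ for the same $W$. Table~\ref{Tab1} shows that the result depends only weakly on the structure. The bound remains above $0.132$ even if $S$ is replaced by its ideal-gas value of unity.

\begin{table}
\caption{Lower bound (\ref{main}) on $\alpha_{\rm SE}$, rounded down, for three envelopes of $S(q)$ and three values of $W$. The integral is bounded by convexity, as in Eq.~(\ref{water}). The middle column corresponds to water-like bonding and the first to steep potentials.}
\label{Tab1}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $W=0.66$ & $W=0.9$ & $W=1.3$\\ \hline
$S\le0.1+0.3q^4$ & 0.156 & 0.140 & 0.128\\
$S\le1$ & 0.151 & 0.133 & 0.119\\
$S\le3$ & 0.141 & 0.121 & 0.103\\ \hline
Einstein bound $\alpha_{\rm E}$ & 0.099 & 0.073 & 0.050
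\end{tabular}
\end{ruledtabular}
\end{table}

The same static quantities provide no upper bound. Take any network of stable bonds with $B=0$, and mark each molecule independently with probability $\epsilon$. Multiply by $\epsilon^2$ the stiffness of every bond attached to a marked molecule. The positions, and hence $S(q)$, are unchanged. The averages $c_t^2$, $c_l^2$, and $\Omega_{\rm E}^2$ are linear in the stiffnesses and acquire one common factor $1-O(\epsilon)$. Neither the Einstein estimate nor Eq.~(\ref{Debye}) changes. On the other hand, the $3\epsilon N$ diagonal elements of $H$ that belong to marked molecules have the mean value $\epsilon^2\Omega_{\rm E}^2$, with the original $\Omega_{\rm E}$. The Cauchy-Schwarz inequality gives $(H^{-1})_{ii}\ge(1-1/N)^2/H_{ii}$. Summing over these elements and using convexity, we find $\langle\omega^{-2}\rangle\ge1/\epsilon\Omega_{\rm E}^2$ as $N\to\infty$. Thus
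\begin{equation}
\alpha_{\rm SE}\ge[1-O(\epsilon)]\,\frac{\alpha_{\rm E}}{\epsilon},
\end{equation}
which is arbitrarily large. The upper limit $0.181$ is therefore a property of the Debye spectrum only. The mechanism, in which a few loose regions enhance diffusion, is well known from supercooled liquids~\cite{Hodgdon}.

These results refer to an infinite system, whereas the TIP4P/Ice data were obtained with $N=1280$. No size correction is described in the preprint version of Ref.~\cite{Baran}, from which the numbers below are taken. Used as they stand, they reproduce the range found in Ref.~\cite{Note}. Treating the box as a cube of side $L=N^{1/3}\Delta$, the standard correction to $D$ is $2.837\,k_{\rm B}T/6\pi\eta L$~\cite{Dunweg,Yeh}; its connection with Eq.~(\ref{SE}) is discussed in Ref.~\cite{Size}. It shifts $\alpha_{\rm SE}$ by the same amount at every state point,
\begin{equation}\label{shift}
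\frac{2.837}{6\pi N^{1/3}}\simeq0.014 .
\end{equation}

\begin{table}
\caption{SE coefficient of TIP4P/Ice water on three isobars, evaluated from Table~I of Ref.~\cite{Baran} and corrected by Eq.~(\ref{shift}). The standard errors quoted there amount to $1$--$4\%$, except at $245$~K and $0$~MPa, where they amount to $9\%$.}
\label{Tab2}
\begin{ruledtabular}
\begin{tabular}{cccc}
$T$ (K) & $0$ MPa & $100$ MPa & $500$ MPa\\ \hline
245 & 0.248 & 0.184 & 0.186\\
260 & 0.176 & 0.162 & 0.165\\
273 & 0.164 & 0.156 & 0.160\\
280 & 0.165 & 0.160 & 0.161\\
295 & 0.160 & 0.155 & 0.153\\
298 & 0.157 & 0.159 & 0.156\\
320 & 0.150 & 0.146 & 0.151\\
350 & 0.150 & 0.147 & 0.146
\end{tabular}
\end{ruledtabular}
\end{table}

The corrected coefficients are listed in Table~\ref{Tab2}. The smallest is $0.146$, and none of the remaining state points of Ref.~\cite{Baran} lies lower. All $48$ points thus respect Eq.~(\ref{water}), the closest by $4\%$. The shift matters here, since without it the warmest points would fall below $0.140$. At $245$~K the three entries exceed $0.181$, the first by about three standard errors and the other two marginally.

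The Debye formula itself does not follow this rise on cooling. In Zwanzig's version of Eq.~(\ref{Debye}), $c_t^2/c_l^2$ is the ratio of the shear and longitudinal viscosities. For real water at ambient pressure, the ratio of bulk to shear viscosity stays between $2.5$ and $3.1$ from $253$ to $323$~K~\cite{Eichler}, which gives $\alpha_{\rm SE}\simeq0.146$--$0.149$. The TIP4P/Ice values start at this level and depart from it upward, the direction left open by the present results.

Some limitations should be stated. Equation~(\ref{main}) is exact for the coefficient (\ref{model}), but it is not a theorem about the Newtonian dynamics of TIP4P/Ice. It retains Zwanzig's premises of harmonic cells and of a long waiting time equal to the Maxwell time. If that time were defined with a relaxed shear modulus $G$, the bound would be multiplied by $G/m\rho c_t^2$. The value $0.140$ also rests on the two conditions of the result and on the envelope of $S(q)$. The conditions were proved for stable bonds, but the actual force field contains electrostatic pair terms that are not individually stable, and the static quantities (\ref{static}) have not been computed for it here. Finally, the bound is not optimal, since it uses neither the longitudinal waves nor the downward bending of $\omega_t(k)$. Its closeness to the warmest data should not be read as saturation. There the unity neglected in Eq.~(\ref{Dmol}) matters most, and it lowers $\alpha_{\rm SE}$.

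In summary, within the vibrational model the two-sided Debye window is replaced by a one-sided inequality that holds for rigid molecules with arbitrary disorder. For water-like networks it gives $\alpha_{\rm SE}>0.140$ with no upper limit, in agreement with all the size-corrected TIP4P/Ice data, including the state point that lay outside the window.

\begin{thebibliography}{99}
\bibitem{Costigliola} L. Costigliola, D. M. Heyes, T. B. Schr{\o}der, and J. C. Dyre, J. Chem. Phys. {\bf 150}, 021101 (2019).
\bibitem{Zwanzig} R. Zwanzig, J. Chem. Phys. {\bf 79}, 4507 (1983).
\bibitem{Review} S. A. Khrapak, ``Elementary vibrational model for transport properties of dense fluids,'' Phys. Rep. {\bf 1050}, 1 (2024); equation numbers refer to arXiv:2401.03871.
\bibitem{Balucani} U. Balucani, R. Vallauri, and T. Gaskell, Ber. Bunsenges. Phys. Chem. {\bf 94}, 261 (1990).
\bibitem{Ohtori} N. Ohtori, Y. Kondo, K. Shintani, T. Murakami, T. Nobuta, and Y. Ishii, Chem. Lett. {\bf 49}, 379 (2020).
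\bibitem{Note} S. A. Khrapak and A. G. Khrapak, ``Note: Stokes-Einstein relation without hydrodynamic diameter in the TIP4P/Ice water model,'' arXiv:2308.00653 (2023).
\bibitem{Baran} {\L}. Baran, W. R\.zysko, and L. G. MacDowell, J. Chem. Phys. {\bf 158}, 064503 (2023); arXiv:2211.06713.
\bibitem{Berezin} F. A. Berezin, Math. USSR Izv. {\bf 6}, 1117 (1972).
\bibitem{LiYau} P. Li and S.-T. Yau, Commun. Math. Phys. {\bf 88}, 309 (1983).
\bibitem{Kroger} P. Kr\"oger, J. Funct. Anal. {\bf 106}, 353 (1992).
\bibitem{Harrell} E. M. Harrell and J. Stubbe, Linear Algebra Appl. {\bf 455}, 168 (2014).
\bibitem{Aizenman} M. Aizenman and E. H. Lieb, Phys. Lett. A {\bf 66}, 427 (1978).
\bibitem{Skinner} L. B. Skinner {\it et al.}, J. Chem. Phys. {\bf 138}, 074506 (2013).
\bibitem{Hodgdon} J. A. Hodgdon and F. H. Stillinger, Phys. Rev. E {\bf 48}, 207 (1993).
\bibitem{Dunweg} B. D\"unweg and K. Kremer, J. Chem. Phys. {\bf 99}, 6983 (1993).
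\bibitem{Yeh} I.-C. Yeh and G. Hummer, J. Phys. Chem. B {\bf 108}, 15873 (2004).
\bibitem{Size} S. A. Khrapak, ``On the system size dependence of the diffusion coefficients in MD simulations: A simple correction formula for pure dense fluids,'' arXiv:2402.09348 (2024).
\bibitem{Eichler} J. Eichler {\it et al.}, ``Shear and bulk viscosities of water up to 1.6 GPa and anomaly in the structural relaxation time,'' arXiv:2603.17793 (2026), and references therein.
\end{thebibliography}

\end{document}
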